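\documentclass[reqno,12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{\sc Theorem}[section]
\newtheorem{proposition}[theorem]{\sc Proposition}
\newtheorem{lemma}[theorem]{\sc Lemma}
\newtheorem{corollary}[theorem]{\sc Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{\sc Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{\sc Remark}
\newtheorem{noname}[theorem]{\sc\hspace*{-1ex}}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}

\begin{document}
\title[Hopf-Galois Extensions and Their Joins]{Hopf-Galois Extensions over Torsion-Free Profinite Groups and Their Joins}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{2020 \textit{Mathematics Subject Classification}. Primary 16T05; Secondary 20E18, 46L55, 55M20, 55N15}
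\keywords{Hopf-Galois extensions, Borsuk-Ulam conjecture, profinite groups, $K$-theory}

\begin{abstract}
Let $\cH$ be the Hopf algebra of locally constant functions on a profinite group $G$. The Borsuk-Ulam conjecture of Baum, D\k{a}browski and Hajac predicts that there is no equivariant morphism from an $\cH$-Galois extension $\cA$ to the join $\cA\circledast\cH$. For free actions on $C^*$-algebras it holds if $G$ has torsion. Chirvasitu and D\k{a}browski recently showed that it fails for every nontrivial torsion-free abelian profinite group. We prove that torsion is not the right criterion in general. For each prime $p$ we construct a torsion-free metabelian pro-$p$ group for which the conjecture is true, both for Hopf-Galois extensions and for free actions on $C^*$-algebras. The group can be chosen to satisfy a Borsuk-Ulam inequality with any prescribed sublinear rate. In the last part of the paper we show that torsion does decide the question for absolute Galois groups. The conjecture holds for the absolute Galois group of a field that is not separably closed if and only if the field is formally real.
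\end{abstract}

\maketitle

\section*{Introduction}

Hopf-Galois extensions go back to the work of Chase and Sweedler \cite{CS} and of Kreimer and Takeuchi \cite{KT}. Since Schneider's paper \cite{Sch} they have been regarded as the principal bundles of noncommutative geometry. A basic problem is to measure how far such a bundle is from being trivial.

Hochschild and cyclic homology provide one set of tools. Let $\cB\subseteq\cA$ be an $\cH$-Galois extension and let $\cR_\cH$ be the subalgebra of cocommutative elements in $\cH$. Under suitable hypotheses, Makhlouf and \c{S}tefan \cite{MS} describe the coinvariant part of the Hochschild homology of $\cA$ by means of an action of $\cR_\cH$ on the Hochschild homology of $\cB$. They also show that this action is trivial for centrally Galois extensions, which explains the descent theorem of Lorenz \cite{Lo}. So, for extensions of commutative algebras, the action carries no information about the bundle. If $\cH$ is the algebra of functions on a finite group $G$, then $\cR_\cH$ is the complexification of the representation ring of $G$. The integral form acts on $K$-theory, where it is usually far from trivial. We shall use this finer action.

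The strongest general expectation about nontriviality was formulated by Baum, D\k{a}browski and Hajac \cite{BDH}. They conjectured that, if a nontrivial compact quantum group acts freely on a unital $C^*$-algebra, then there is no equivariant morphism from this algebra to its join with the quantum group. For a compact group $G$, the conjecture is equivalent to the following statement \cite{CP}: there is no equivariant map
\begin{equation}\label{eq:BU}
X*G\longrightarrow X
\end{equation}
when $G$ acts freely on a nonempty compact Hausdorff space $X$. The Borsuk-Ulam theorem is the case of the antipodal action on a sphere. We shall say that $G$ is a \emph{Borsuk-Ulam group} if it satisfies the conjecture.

Let us recall what is known. A compact group containing a nontrivial element of finite order is a Borsuk-Ulam group \cite{Pa}, and a similar result holds for quantum groups \cite{DHN}. Chirvasitu, D\k{a}browski and Tobolski, building on an idea of Bestvina and Edwards, excluded (\ref{eq:BU}) for locally trivial actions of any nontrivial compact group \cite{CDT}. The general conjecture was disproved by A.~Chirvasitu and A.~D\k{a}browski \cite{CD}. They showed that a nontrivial compact \emph{abelian} group fails to be a Borsuk-Ulam group exactly when it is torsion-free and profinite. These results all suggest that a profinite group is a Borsuk-Ulam group if and only if it has torsion. To our knowledge, no torsion-free profinite Borsuk-Ulam group was known.\bigskip

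Our main result, Theorem \ref{te:main}, shows that such groups exist, and that they occur as soon as one passes from abelian to metabelian groups. For every prime $p$ we construct a torsion-free metabelian pro-$p$ group $G$ which is a Borsuk-Ulam group. The algebraic form of the conjecture also holds for this group: if $\cH$ is the Hopf algebra of locally constant functions on $G$, then no $\cH$-Galois extension admits a colinear algebra map to its join with $\cH$.

The result has a quantitative form. If $\Z/p$ acts on an $(N-1)$-connected space which maps equivariantly to $\C^m\setminus\{0\}$, the action on the target being given by a nontrivial character, then $m$ grows at least linearly with $N$. In Theorem \ref{te:rate} we obtain the inequality $m>f(N)$ for a torsion-free group, where $f$ is any prescribed function such that $f(N)/N\to0$.

The proof has three steps. The first one is an estimate in the $K$-theory of a space that resembles a lens space of order $p^k$. It is the familiar estimate used for equivariant maps between spheres by Stolz \cite{St}, Bartsch \cite{Ba} and Meyer \cite{Me}. The second step is the heart of the paper. We replace this space by one that is finitely covered by a product of graphs and circles, without losing the estimate; see Proposition \ref{pr:Y}. To this end we substitute mapping cylinders of power maps for discs, a modification that is classical in dimension theory \cite{Wi}. The fundamental group of the new space maps to a torsion-free metabelian pro-$p$ group, which retains the character of order $p^k$. In the third step we combine infinitely many of these groups, with $k\to\infty$, so that their characters reduce to a single character of order $p$. The idea of testing a compact group against aspherical complexes is due to Bestvina and Edwards, who used tori \cite{CDT}.

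In the last section we go in the opposite direction. Using the shift construction of \cite{CD} together with Kummer theory, we prove in Theorem \ref{te:Galois} that a nontrivial absolute Galois group is a Borsuk-Ulam group if and only if it has torsion.

Two limitations should be stated plainly. We do not classify all profinite Borsuk-Ulam groups. We also obtain no new computation of Hochschild or cyclic homology, and in particular we do not settle Burghelea's conjecture \cite{Bu} on the homogeneous components of periodic cyclic homology.

\section{Preliminaries}

In this section we translate the problem into a question about line bundles, and we recall the facts from $K$-theory that will be needed. Algebras are complex, unital and nonzero, and their morphisms are unital. We write $\T$ for the circle group and $\mu_q$ for its subgroup of order $q$. A \emph{$G$-space} is a topological space on which $G$ acts by homeomorphisms. For actions on compact spaces and on $C^*$-algebras we always require continuity of the action.

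\begin{noname}\label{nn:Galois}
Let $G$ be a profinite group and let $\cH=\mathcal{O}(G)$ be the Hopf algebra of locally constant functions on $G$. If $(\cA,\rho)$ is a right $\cH$-comodule algebra, we identify $\cA\otimes\cH$ with the algebra of locally constant functions from $G$ to $\cA$. The formula $g\cdot a=\rho(a)(g)$ defines an action of $G$ by automorphisms, with open stabilizers. Let $\cB=\cA^G$. The extension $\cB\subseteq\cA$ is \emph{$\cH$-Galois} if the map
\[
\beta:\cA\otimes_\cB\cA\longrightarrow\cA\otimes\cH,\qquad \beta(b\otimes a)(g)=b\,(g\cdot a),
\]
is bijective. Similarly, an action of $G$ on a $C^*$-algebra $\cA$ is \emph{free} if the functions $g\mapsto b\,(g\cdot a)$ span a dense subspace of $C(G,\cA)$.
\end{noname}

\begin{noname}\label{nn:join}
The \emph{join} of an $\cH$-comodule algebra $\cA$ with $\cH$ is
\[
\cA\circledast\cH:=\{f\in(\cA\otimes\cH)[t]\mid f(0)\in1\otimes\cH,\ f(1)\in\rho(\cA)\},
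\]
cf.\ \cite{DHH}. The group acts on it by right translations in the variable belonging to $G$. For a $C^*$-algebra one defines $\cA\circledast C(G)$ by the same boundary conditions, using continuous functions from $[0,1]$ to $C(G,\cA)$, see \cite{BDH}.
\end{noname}

\begin{definition}
A nontrivial profinite group $G$ is a \emph{Borsuk-Ulam group} if, for every free action of $G$ on a $C^*$-algebra $\cA$, there is no equivariant $*$-homomorphism $\cA\to\cA\circledast C(G)$.
\end{definition}

\begin{noname}\label{nn:selfmap}
Suppose that $G$ acts freely on a nonempty compact Hausdorff space $X$, and that there is an equivariant map $F:X\to X$ which is null-homotopic. The homotopy is not required to be equivariant. Then $G$ is not a Borsuk-Ulam group. Indeed, let $F_t$ be a homotopy from a constant map to $F$. It defines a morphism $\gamma:C(X)\to C([0,1],C(X))$, and $\varphi(a)(t)(g):=\gamma(g\cdot a)(t)$ is an equivariant morphism to the join. This remark and the first part of the next proof are taken from \cite[\S2.1]{DHN}.
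\end{noname}

\begin{proposition}\label{pr:reduction}
Let $\chi:G\to\T$ be a continuous character. Assume that one of the following conditions holds.
\begin{enumerate}
\item There are an $\cH$-Galois extension $\cB\subseteq\cA$ and a colinear algebra map $\varphi:\cA\to\cA\circledast\cH$.
\item There are a free action of $G$ on a $C^*$-algebra $\cA$ and an equivariant $*$-homomorphism $\varphi:\cA\to\cA\circledast C(G)$.
\end{enumerate}
Then there are a nonempty $G$-space $X$, a null-homotopic equivariant map $F:X\to X$, an integer $m$ and a continuous map $u:X\to\C^m\setminus\{0\}$ such that
\begin{equation}\label{eq:u}
u(gx)=\chi(g)u(x),\qquad g\in G,\ x\in X.
\end{equation}
\end{proposition}

\begin{proof}
For $t\in[0,1]$ set $\gamma_t(a):=\varphi(a)(t)(1_G)$. Each $\gamma_t$ is an endomorphism of $\cA$, and $\gamma_0$ takes values in $\C1$. By the boundary condition at $t=1$ and the equivariance of $\varphi$,
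\[
\gamma_1(g\cdot a)=\varphi(a)(1)(g)=g\cdot\gamma_1(a).
\]
Let $X$ be the set of algebra maps $\cA\to\C$, with the topology of pointwise convergence and the action $(gx)(a)=x(g^{-1}\cdot a)$. It contains $\gamma_0$. The map $(x,t)\mapsto x\circ\gamma_t$ is continuous. In case (1) this holds because $\gamma_t(a)$ is a polynomial in $t$. In case (2) it holds because $\gamma_t(a)$ is norm continuous and characters have norm one. Thus $F(x):=x\circ\gamma_1$ is equivariant and homotopic to the constant map $\gamma_0$.

In both cases there are $a_1,\dots,a_m$ and $b_1,\dots,b_m$ in $\cA$ such that, for all $x\in X$ and $g\in G$,
\[
\Big|\sum\nolimits_i x(b_i)\,x(g\cdot a_i)-\chi(g)^{-1}\Big|\leq\tfrac12 .
\]
Indeed, the function $g\mapsto\chi(g)^{-1}1$ is in the image of $\beta$ in case (1), and in the closure of the corresponding span in case (2). Using the normalized Haar measure, put $a_i':=\int_G\chi(g)\,g\cdot a_i\,dg$. Then $g\cdot a_i'=\chi(g)^{-1}a_i'$. Multiplying the expression above by $\chi(g)$ and integrating, we get $\sum_ix(b_i)x(a_i')\neq0$. Hence $u(x):=(x(a_1'),\dots,x(a_m'))$ has the required properties.
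\end{proof}

\begin{lemma}\label{le:lifting}
Let $X$ be a nonempty $G$-space, let $Y$ be a connected finite complex of dimension at most $N$, and let $\pi_1(Y)\to G$ be a group morphism. Assume that $X$ is $(N-1)$-connected, or that it has a null-homotopic equivariant self-map $F$. Then there is a $\pi_1(Y)$-equivariant map from the universal cover $\widehat{Y}$ to $X$.
\end{lemma}

\begin{proof}
The group $\pi_1(Y)$ permutes the cells of $\widehat Y$ freely. We construct the map by induction on skeleta, extending it over one cell in each orbit. In the first case the extension exists by connectivity. In the second case we first compose with $F$ the map already defined on the previous skeleton. Its restriction to the boundary of each cell then becomes null-homotopic.
\end{proof}

\begin{noname}\label{nn:K}
Let a group $D$ act on a space $W$ so that $W\to W/D$ is a principal bundle. To a character $\theta$ of $D$ we associate the line bundle $L(\theta):=(W\times\C)/D$, the action being $d(w,v)=(dw,\theta(d)v)$. Its sections are the functions on $W$ that transform by $\theta$. We do not distinguish between a line bundle and its class in complex $K$-theory. The disc bundle and the circle bundle of $L$ are denoted by $D(L)$ and $S(L)$.

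We shall use the following standard facts, for which we refer to \cite{At}. Here $B$ is a compact Hausdorff space.
\begin{enumerate}
\item If $L_1\oplus\cdots\oplus L_m$ has a nowhere vanishing section, then $\prod_i(L_i-1)=0$ in $K^0(B)$.
\item The kernel of $K^0(B)\to K^0(S(L))$ is the ideal generated by $L-1$.
\item If $E$ has rank two, then $K^0(\mathbb{P}(E))$ is free over $K^0(B)$ on $1$ and the hyperplane bundle.
\item The group $K^*(D(L),S(L))$ is a free $K^*(B)$-module on a Thom class $\tau_L$. We normalize $\tau_L$ so that it restricts to $1-L$ on the zero section.
\end{enumerate}
The fibrewise $q$-th power map $(D(L),S(L))\to(D(L^q),S(L^q))$ pulls back $\tau_{L^q}$ to $N_q(L)\tau_L$, where
\begin{equation}\label{eq:N}
N_q(L):=1+L+\cdots+L^{q-1}=\sum_{i\geq1}\binom{q}{i}(L-1)^{i-1}.
\end{equation}
It is enough to check this for the universal line bundle. There it follows from $1-L^q=N_q(L)(1-L)$, since $1-L$ is not a zero divisor in $K^0(\C\mathbb{P}^\infty)$.

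We also use $K$-theory with coefficients in $\Z/p^r$. The Thom isomorphism holds with these coefficients. By the universal coefficient sequence, $K^0(B)/p^r$ embeds in $K^0(B;\Z/p^r)$, and $K^*(B;\Z/p^r)$ is annihilated by $p^{2r}$.
\end{noname}

\section{The $K$-theoretic estimate}

Throughout this section we fix a prime $p$ and integers $n,k\geq1$. We identify $\Z/p^k$ with $\mu_{p^k}$ by means of $a\mapsto\exp(2\pi ia/p^k)$. Our aim is to construct a torsion-free pro-$p$ group with a character of order $p^k$ that behaves, up to dimension $2n+1$, like the standard character of $\Z/p^k$.

\begin{noname}\label{nn:Bott}
Let $\lambda=(\lambda_1,\dots,\lambda_n)\in\T^n$ and put $\lambda_0:=1$. We let $\lambda$ act on the $j$-th factor of $(S^3)^n\subseteq(\C^2)^n$ by
\begin{equation}\label{eq:action}
(z_j,w_j)\longmapsto(\lambda_j\lambda_{j-1}^{-1}z_j,\ \lambda_jw_j).
\end{equation}
By induction on $j$, the action is free. The quotient $P:=(S^3)^n/\T^n$ is a Bott tower, that is, an iterated bundle of projective lines. It has cells only in even dimensions, up to $2n$. Consequently
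\begin{equation}\label{eq:nilp}
(L-1)^{n+1}=0\quad\text{for every line bundle $L$ on $P$.}
\end{equation}
Let $t_j:=L(\lambda_j)$ and $x_j:=t_j-1$, so that $x_0=0$. The coordinates $z_j$ and $w_j$ are sections of $t_jt_{j-1}^{-1}$ and $t_j$ without common zeros. By \S\ref{nn:K} we get $x_j^2=x_jx_{j-1}$, and the square-free monomials in $x_1,\dots,x_n$ form a basis of $K^0(P)$. In particular,
\begin{equation}\label{eq:powers}
x_n^i=x_nx_{n-1}\cdots x_{n-i+1}\qquad\text{for }1\leq i\leq n.
\end{equation}
We now consider the subgroup $D:=\{\lambda\in\T^n\mid\lambda_n\in\mu_{p^k}\}$ and the closed manifold
\[
Z:=(S^3)^n/D.
\]
It is the circle bundle of $t_n^{p^k}$ over $P$. Let $M$ be the pull-back to $Z$ of $t_n^{p^{k-1}}$. Thus $M^p=1$.
\end{noname}

\begin{lemma}\label{le:lens}
There is an integer $r\geq1$ such that the image of $(M-1)^m$ in $K^0(Z;\Z/p^r)$ is nonzero whenever $1\leq m\leq n/p^{k-1}$.
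\end{lemma}

\begin{proof}
Write $t=t_n$ and $x=x_n$. Let $\ell:K^0(P)\to\Z$ take the coefficient of $x_1\cdots x_n$. By (\ref{eq:powers}) we have $\ell(x^i)=\delta_{i,n}$. Since $x^{n+1}=0$, the map
\[
\sigma:K^0(P)\longrightarrow\Z[x]/(x^{n+1}),\qquad\sigma(y):=\sum_{i=0}^n\ell(x^{n-i}y)\,x^i,
\]
is $\Z[x]$-linear, and $\sigma(1)=1$.

Suppose that $(M-1)^m=0$ in $K^0(Z)$. By \S\ref{nn:K}\,(2), the element $(t^{p^{k-1}}-1)^m$ is a multiple of $t^{p^k}-1$ in $K^0(P)$. Applying $\sigma$, we see that the same is true in $\Z[x]/(x^{n+1})$. Let $\zeta$ be a primitive root of unity of order $p^k$. Sending $t$ to $\zeta$, we deduce that $(\zeta-1)^{n+1}$ divides $(\zeta^{p^{k-1}}-1)^m$ in $\Z[\zeta]$. As $\zeta^{p^{k-1}}-1$ is a unit multiple of $(\zeta-1)^{p^{k-1}}$, this gives $mp^{k-1}>n$. Hence $(M-1)^m\neq0$ in the stated range.

The relation $M^p=1$ shows that $p(M-1)$ is a multiple of $(M-1)^2$ in $\Z[M]$. Since $M-1$ is nilpotent, its additive order is a power of $p$. The group $K^0(Z)$ is finitely generated. So, for $r$ large enough, $p^rK^0(Z)$ contains no nonzero element whose order is a power of $p$. We conclude by \S\ref{nn:K}.
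\end{proof}

From now on we fix such an $r$ and we put
\[
q:=p^{2r+n}.
\]

\begin{noname}
Let $L$ be a line bundle over a compact Hausdorff space $B$. We denote by $C(L)$ the mapping cylinder of the $q$-th power map $S(L)\to S(L^q)$. It contains $S(L)$ as one of its ends. Collapsing the other end onto the zero section, we obtain a map $C(L)\to D(L)$ which is the identity on $S(L)$.

Suppose that $E=E_0\cup_{S(L)}D(L)$, where $E_0$ is a compact Hausdorff space containing $S(L)$. We set
\[
E':=E_0\cup_{S(L)}C(L).
\]
The map above extends by the identity of $E_0$ to a map $c:E'\to E$.
\end{noname}

\begin{lemma}\label{le:cylinder}
If $(L-1)^{n+1}=0$ in $K^0(B)$, then
\[
c^*:K^*(E;\Z/p^r)\longrightarrow K^*(E';\Z/p^r)
\]
is injective.
\end{lemma}

\begin{proof}
All groups in this proof have coefficients in $\Z/p^r$. For $1\leq i\leq n+1$ the integer $\binom{q}{i}$ is divisible by $p^{2r}$. By (\ref{eq:N}), multiplication by $N_q(L)$ is therefore zero on $K^*(B)$.

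Let $\overline{E}:=E'\cup_{S(L^q)}D(L^q)$. We extend $c$ to $\overline c:\overline E\to E$ by projecting $D(L^q)$ onto the zero section. There is also a map $s:E\to\overline E$, defined as follows. It is the identity on $E_0$. It identifies the annulus $\{1/2\leq|v|\leq1\}$ in $D(L)$ with $S(L)\times[0,1]$ and maps it onto $C(L)$. On the disc bundle $\{|v|\leq1/2\}$ it is given by $v\mapsto(2v)^{q}\in D(L^q)$. The map $\overline c\circ s$ only changes the length of vectors in $D(L)$, so it is homotopic to the identity.

Take $y\in K^*(E)$ such that $c^*y=0$. Then $\overline c^{\,*}y$ is the image of an element of
\[
K^*(\overline E,E')\cong K^*(D(L^q),S(L^q)).
\]
This element can be written as $\tau_{L^q}b$, with $b\in K^*(B)$. Hence $y=s^*\overline c^{\,*}y$ is the image of the pull-back of $\tau_{L^q}b$ by the $q$-th power map. That pull-back equals $\tau_LN_q(L)b=0$.
\end{proof}

\begin{noname}\label{nn:V}
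We write $S^3$ as the join of two circles. It is the quotient of $\T^2\times[0,1]$ in which the first circle is collapsed at $0$ and the second one is collapsed at $1$. Let $V$ be the quotient of $\T^2\times[0,1]$ by the finer identifications
\[
(a,b,0)\sim(\alpha a,b,0),\qquad(a,b,1)\sim(a,\beta b,1),\qquad\alpha,\beta\in\mu_q .
\]
The torus $\T^2$ acts on $V$, and the natural map $V\to S^3$ is equivariant. Cutting at $1/2$ decomposes $S^3$ into two solid tori. The space $V$ is obtained by replacing the disc factor of each solid torus with the mapping cylinder of the $q$-th power map of its boundary.

There is a second description of $V$. Let $\Theta:=\mu_q*\mu_q$ be the complete bipartite graph, with points $[\alpha,\beta,t]$. The map
\begin{equation}\label{eq:cover}
\Theta\times\T^2\longrightarrow V,\qquad([\alpha,\beta,t],(a,b))\longmapsto[\alpha a,\beta b,t],
\end{equation}
identifies $V$ with the quotient by a free action of $\mu_q^2$. This group acts naturally on $\Theta$ and by inverse translations on $\T^2$.

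We let $\T^n$ act on $V^n$ by formula (\ref{eq:action}), that is, through the morphisms $\lambda\mapsto(\lambda_j\lambda_{j-1}^{-1},\lambda_j)\in\T^2$. The action is free, since $V^n$ maps equivariantly to $(S^3)^n$. We define
\[
Y:=V^n/D.
\]
The pull-back of $M$ along $Y\to Z$ will still be denoted by $M$.
\end{noname}

\begin{proposition}\label{pr:Y}
If $1\leq m\leq n/p^{k-1}$, then $(M-1)^m\neq0$ in $K^0(Y)$.
\end{proposition}

\begin{proof}
We pass from $(S^3)^n$ to $V^n$ in $2n$ steps, modifying one solid torus in one factor at each step. Every intermediate space maps equivariantly to $(S^3)^n$, so $D$ acts freely on it.

Consider one of these steps. Let $W$ be the product of the other $n-1$ factors and let $U$ be the solid torus to be modified, with core circle $S$. Then $(W\times U)/D$ is the disc bundle of a line bundle $L$ over $B:=(W\times S)/D$. This bundle is associated to one of the characters $\lambda_j\lambda_{j-1}^{-1}$ and $\lambda_j$. It is therefore pulled back from $P$, and $(L-1)^{n+1}=0$ by (\ref{eq:nilp}). On the quotient by $D$, the modification replaces $D(L)$ with $C(L)$.

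By Lemma \ref{le:cylinder}, each step induces an injective map in $K$-theory with coefficients in $\Z/p^r$. Hence $Y\to Z$ does too, and the result follows from Lemma \ref{le:lens}.
\end{proof}

\begin{noname}\label{nn:A}
By (\ref{eq:cover}), $Y$ is the quotient of $\Theta^n\times\T^{2n}$ by a free action of $\mu_q^{2n}\times D$. Let $D_0\cong\T^{n-1}$ be the subgroup of $D$ defined by $\lambda_n=1$. It acts trivially on $\Theta^n$ and freely, by translations, on $\T^{2n}$. Dividing first by $D_0$, we get
\[
Y=\widetilde Y/A,\qquad\widetilde Y:=\Theta^n\times(\T^{2n}/D_0),\qquad A:=\mu_q^{2n}\times\mu_{p^k}.
\]
The finite abelian $p$-group $A$ acts freely on $\widetilde Y$. It acts separately on each copy of $\Theta$, and by translations on the torus $\T^{2n}/D_0$. In particular, $Y$ is a connected finite complex of dimension $2n+1$.

Let $\pi:=\pi_1(Y)$ and $R:=\pi_1(\widetilde Y)$, so that $\pi/R=A$. The subgroups $R_j:=R^{p^j}[R,R]$ are normal in $\pi$, and their indices are powers of $p$. We set
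\[
G(n,k):=\varprojlim\nolimits_j\,\pi/R_j .
\]
Let $\psi:G(n,k)\to A\to\Z/p^k$ be induced by the projection onto the last factor of $A$. By construction, $M$ is the flat line bundle associated to the restriction to $\pi$ of the character $\exp(2\pi i\psi/p)$.
\end{noname}

\begin{proposition}\label{pr:torsionfree}
The pro-$p$ group $G(n,k)$ is torsion-free. It is an extension of the finite abelian group $A$ by a finitely generated free $\Z_p$-module.
\end{proposition}

\begin{proof}
The kernel of $G(n,k)\to A$ is $H_1(\widetilde Y)\otimes\Z_p$. Since $\widetilde Y$ is a product of finite graphs and circles, this $\Z_p$-module is free of finite rank.

Suppose that $g\in G(n,k)$ has order $p$. Its image $c$ in $A$ then has order $p$ too. Let $C$ be the subgroup generated by $c$. We claim that there is a $C$-equivariant map from $\widetilde Y$ to a connected graph $\Gamma$ on which $C$ acts freely. Indeed, $c$ has no fixed point on $\widetilde Y$, so it has none on one of the factors. If this factor is a copy of $\Theta$, we project onto it. Otherwise $c$ acts on the torus by a nontrivial translation. We then map the torus to $\Gamma=\T$ by a character that is nontrivial on this translation.

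Let $\pi_C=\pi_1(\widetilde Y/C)$ be the preimage of $C$ in $\pi$. By the claim, the morphism $\pi_C\to C\cong\Z/p$ factors through the free group $\pi_1(\Gamma/C)$. It therefore lifts to a morphism $\theta:\pi_C\to\Z$. As $\theta(R_j)\subseteq p^j\Z$, we obtain a morphism
\[
\varprojlim\nolimits_j\pi_C/R_j\longrightarrow\Z_p .
\]
Its domain contains $g$, and the image of $g$ is nonzero modulo $p$. This is impossible, because $\Z_p$ is torsion-free.
\end{proof}

\section{Torsion-free Borsuk-Ulam groups}

We now want to embed infinitely many of the groups $G(n,k)$ in one torsion-free group, in such a way that the characters $\psi$ reduce to the same character modulo $p$. The direct product does not work, as an infinite sum of characters is not continuous. It has to be replaced by a central extension.

\begin{lemma}\label{le:glue}
Let $(G_i)_{i\geq1}$ be torsion-free metabelian pro-$p$ groups. Let $\psi_i:G_i\to\Z/p^{k_i}$ be continuous morphisms, where $k_i\geq2$ and $k_i\to\infty$. There are a torsion-free metabelian pro-$p$ group $G$, continuous embeddings $\iota_i:G_i\to G$ and a continuous morphism $c:G\to\Z/p^2$ such that
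\[
c\circ\iota_i\equiv\psi_i\pmod{p^2}\qquad\text{for all }i.
\]
Moreover, $G$ is a central extension of $\prod_iG_i$ by $\Z_p$.
\end{lemma}

\begin{proof}
Let $G$ be the set of elements $((g_i),(c_j))$ in $\prod_{i\geq1}G_i\times\prod_{j\geq2}\Z/p^j$ that satisfy
\begin{equation}\label{eq:G}
c_j\equiv c_{j+1}+\sum_{i:\,k_i=j}\psi_i(g_i)\pmod{p^j}\qquad\text{for all }j\geq2 .
\end{equation}
The sums are finite, since $k_i\to\infty$. Hence $G$ is a closed subgroup of a metabelian pro-$p$ group.

Given $(g_i)$, any finite set of the equations (\ref{eq:G}) can be solved by descending induction on $j$. By compactness, the projection $G\to\prod_iG_i$ is surjective. Its kernel is $\varprojlim\Z/p^j=\Z_p$, and it is central. Both the kernel and the quotient are torsion-free, so $G$ is torsion-free.

For $g\in G_i$ we define $\iota_i(g)$ as follows. Its component in $G_i$ is $g$, and its components in the other groups $G_{i'}$ are trivial. Its component $c_j$ is $\psi_i(g)$ modulo $p^j$ if $j\leq k_i$, and it is zero if $j>k_i$. The equations (\ref{eq:G}) are satisfied, and $c:=c_2$ has the required property.
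\end{proof}

\begin{theorem}\label{te:rate}
Let $p$ be a prime and let $f$ be a function from the positive integers to the positive integers such that $f(N)/N\to0$. There are a torsion-free metabelian second countable pro-$p$ group $G$, a continuous character $\chi:G\to\mu_p$ and an integer $N_0$ with the following property.

Let $X$ be a nonempty $G$-space and let $u:X\to\C^m\setminus\{0\}$ be a continuous map such that $u(gx)=\chi(g)u(x)$. Let $N\geq N_0$. If $X$ is $(N-1)$-connected, or if $X$ has a null-homotopic equivariant self-map, then
\[
m>f(N).
\]
\end{theorem}

\begin{proof}
Put $n_N:=\lfloor(N-1)/2\rfloor$. For $N$ large, let $k_N$ be the greatest integer such that
\begin{equation}\label{eq:kN}
p^{k_N-1}f(N)\leq n_N .
\end{equation}
Our assumption on $f$ implies $k_N\to\infty$. We choose $N_0$ so that $k_N\geq2$ for all $N\geq N_0$. By Proposition \ref{pr:torsionfree}, Lemma \ref{le:glue} applies to the groups $G(n_N,k_N)$, $N\geq N_0$, and their morphisms $\psi$. Let $G$ and $c$ be the resulting group and morphism, and let $\chi:=\exp(2\pi ic/p)$. The group $G$ is second countable, being a subgroup of a countable product of second countable groups.

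Now take $X$, $u$ and $N$ as in the statement. Let $Y$ be the complex of \S\ref{nn:V} that corresponds to $n_N$ and $k_N$. Its dimension is $2n_N+1\leq N$. We consider the composition
\[
\pi_1(Y)\longrightarrow G(n_N,k_N)\longrightarrow G .
\]
By \S\ref{nn:A} and Lemma \ref{le:glue}, the flat line bundle on $Y$ associated to the pull-back of $\chi$ is $M$.

Lemma \ref{le:lifting} provides an equivariant map $\widehat Y\to X$. Composing it with $u$, we get a nowhere vanishing section of $M^{\oplus m}$. Thus $(M-1)^m=0$ in $K^0(Y)$. In view of Proposition \ref{pr:Y} and (\ref{eq:kN}), it follows that $m>n_N/p^{k_N-1}\geq f(N)$.
\end{proof}

We can now prove our main result.

\begin{theorem}\label{te:main}
For every prime $p$ there is a torsion-free metabelian second countable pro-$p$ group $G$ with the following properties.
\begin{enumerate}
\item If $\cH=\mathcal{O}(G)$ and $\cB\subseteq\cA$ is an $\cH$-Galois extension, then there is no colinear algebra map $\cA\to\cA\circledast\cH$.
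\item The group $G$ is a Borsuk-Ulam group. In particular, if $G$ acts freely on a nonempty compact Hausdorff space $X$, then there is no equivariant map $X*G\to X$.
\end{enumerate}
\end{theorem}

\begin{proof}
We apply Theorem \ref{te:rate} with $f(N)=\lfloor\sqrt N\rfloor$. Suppose that one of the morphisms in the statement exists. By Proposition \ref{pr:reduction}, there is a nonempty $G$-space that has a null-homotopic equivariant self-map and a map $u$ as in (\ref{eq:u}), for some integer $m$. Then $m>f(N)$ for all $N\geq N_0$, which is absurd. For the last assertion we take $\cA=C(X)$, whose join with $C(G)$ is equivariantly isomorphic to $C(X*G)$, see \cite{BDH}.
\end{proof}

\begin{corollary}
The group $G$ in Theorem \ref{te:main} does not act freely on any contractible compact Hausdorff space.
\end{corollary}

\begin{proof}
The identity of such a space would be equivariant and null-homotopic, contrary to \S\ref{nn:selfmap}.
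\end{proof}

\begin{remark}
The classical proof of the Borsuk-Ulam theorem shows that high powers of a characteristic class do not vanish. This argument cannot be applied to our character $\chi$. Indeed, $\chi$ is the $p$-th power of the character $\exp(2\pi ic/p^2)$. So every line bundle associated to $\chi$ has the form $L^p$, with $L^{p^2}$ trivial, and
\[
c_1(L^p)^2=p^2c_1(L)^2=0
\]
in integral cohomology. Furthermore, the classes $(M-1)^m$ that we used are torsion. They disappear when the representation ring is replaced by its complexification, in agreement with the triviality of the $\cR_\cH$-action in \cite[\S3]{MS}.
\end{remark}

\section{Absolute Galois groups}

In this section we show that the phenomenon in Theorem \ref{te:main} does not occur for the Galois groups of separable closures. We first adapt the shift construction of \cite{CD} to groups of finite dimension. For the facts on cohomological dimension that we use, see \cite[\S I.3 and \S II.2]{Se}.

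\begin{lemma}\label{le:shift}
Let $\Gamma$ be a profinite group and let $d\geq2$. Suppose that $H^{d+1}(\Gamma,Q)=0$ for every discrete $\Gamma$-module $Q$. Then $\Gamma$ acts freely on a nonempty compact Hausdorff space that has a null-homotopic equivariant self-map.
\end{lemma}

\begin{proof}
For an open normal subgroup $U$, let $X_U$ be the join of $d+1$ copies of $\Gamma/U$. It is a $(d-1)$-connected finite complex on which $\Gamma/U$ acts freely. Let
\[
o\in H^{d+1}(\Gamma/U,\pi_d(X_U))
\]
be the primary obstruction to the existence of an equivariant map $E(\Gamma/U)\to X_U$, see \cite[\S II.3]{tD}. By assumption, there is an open normal subgroup $U'\subseteq U$ such that the inflation of $o$ to $\Gamma/U'$ vanishes.

By naturality of the obstruction, there is an equivariant map to $X_U$ from the join of $d+2$ copies of $\Gamma/U'$. The subspace $X_{U'}$ can be contracted inside this join. By restriction we get a null-homotopic equivariant map $f_U:X_{U'}\to X_U$. The group $\Gamma$ acts freely on $X:=\prod_UX_U$, and
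\[
F:X\longrightarrow X,\qquad F(x)_U:=f_U(x_{U'}),
\]
is equivariant and null-homotopic.
\end{proof}

\begin{noname}\label{nn:affine}
For a prime $p$, let $\Gamma_p:=\Z_p\rtimes(1+2p\Z_p)$, the second factor acting by multiplication. This is an extension of $\Z_p$ by $\Z_p$. Its cohomological dimension is at most $2$, so its strict cohomological dimension is at most $3$. Thus Lemma \ref{le:shift} applies to $\Gamma_p$, with $d=3$.
\end{noname}

\begin{lemma}\label{le:Kummer}
Let $G$ be the absolute Galois group of a field $\mathbb K$ that is not formally real, and let $g\in G$ be nontrivial. There are a prime $p$, an open subgroup $U\subseteq G$, a continuous morphism $\kappa:U\to\Gamma_p$ and an element $h\in U\cap\overline{\langle g\rangle}$ such that $\kappa(h)\neq1$.
\end{lemma}

\begin{proof}
By the Artin-Schreier theorem, $G$ is torsion-free. Hence $\overline{\langle g\rangle}$ contains an element $h$ that generates a closed subgroup isomorphic to $\Z_p$, for some prime $p$. Let $\mathbb L$ denote the fixed field of $h$. It has a cyclic extension of degree $p$, on which $h$ acts nontrivially.

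Let us first assume that $p$ is not the characteristic of $\mathbb K$. Let $\mu$ be the group of $p$-th roots of unity if $p$ is odd, and of fourth roots of unity if $p=2$. Replacing $h$ by $h^2$ in the latter case, we may suppose that $\mu\subseteq\mathbb L$. The cyclic extension is then $\mathbb L(a^{1/p})$, for some $a\in\mathbb L$. Let $U$ be the absolute Galois group of $\mathbb K(\mu,a)$. It is open and it contains $h$. We choose compatible systems of roots $a^{1/p^j}$ and of primitive roots of unity of order $p^j$. The action of $U$ on them defines a continuous morphism $\kappa:U\to\Gamma_p$, whose components are the Kummer cocycle and the cyclotomic character. Since $h$ moves $a^{1/p}$, we have $\kappa(h)\neq1$.

Now let $p$ be the characteristic of $\mathbb K$. The cyclic extension of $\mathbb L$ is defined by an equation $T^p-T=a$, with $a\in\mathbb L$. Let $U$ be the absolute Galois group of $\mathbb K(a)$. The same equation defines a morphism $U\to\Z/p$ that is nontrivial on $h$. The $p$-cohomological dimension of $U$ is at most one, so this morphism lifts to $\kappa:U\to\Z_p\subseteq\Gamma_p$.
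\end{proof}

\begin{theorem}\label{te:Galois}
Let $\mathbb K$ be a field that is not separably closed. Its absolute Galois group $G$ is a Borsuk-Ulam group if and only if $\mathbb K$ is formally real.
\end{theorem}

\begin{proof}
If $\mathbb K$ is formally real, then $G$ contains an involution. Hence $G$ is a Borsuk-Ulam group, by the theorem of Passer for groups with torsion, cf.\ \cite{Pa} and \cite[\S2.1]{DHN}.

Suppose that $\mathbb K$ is not formally real. We fix $g\neq1$ in $G$ and we take $p$, $U$, $\kappa$ and $h$ as in Lemma \ref{le:Kummer}. By \S\ref{nn:affine}, there is a nonempty compact free $\Gamma_p$-space $W$ with a null-homotopic equivariant self-map $F$. We regard $W$ as a $U$-space through $\kappa$ and we set
\[
X_g:=\{\xi:G\to W\mid\xi(vy)=v\,\xi(y)\text{ for all }v\in U,\ y\in G\}.
\]
The group $G$ acts continuously on $X_g$ by right translations. Evaluation at coset representatives identifies $X_g$ with a finite power of $W$. So $X_g$ is compact, and the equivariant self-map $\xi\mapsto F\circ\xi$ is null-homotopic.

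If $g$ fixes $\xi\in X_g$, then so does $h$. This implies $\kappa(h)\xi(1)=\xi(h)=\xi(1)$, which is impossible because $\Gamma_p$ acts freely on $W$. Therefore $G$ acts freely on $\prod_{g\neq1}X_g$. The product of the self-maps is equivariant and null-homotopic. We conclude by \S\ref{nn:selfmap}.
\end{proof}

We end by returning to the group of Theorem \ref{te:main}. It is built from pieces that all violate the conjecture.

\begin{corollary}
For every prime $p$ there is a central extension of pro-$p$ groups
\[
1\longrightarrow\Z_p\longrightarrow G\longrightarrow Q\longrightarrow1
\]
in which $G$ is a Borsuk-Ulam group, while neither $\Z_p$ nor $Q$ is one.
\end{corollary}

\begin{proof}
Take $G$ as in Theorem \ref{te:main}. By Lemma \ref{le:glue}, $Q$ is a product of groups $G(n,k)$. Each factor is torsion-free and has an open subgroup isomorphic to a finite power of $\Z_p$. A torsion-free pro-$p$ group has the same cohomological dimension as its open subgroups, by Serre's theorem \cite{Se2}. Hence Lemma \ref{le:shift} applies to every factor, and also to $\Z_p$. The product of the spaces obtained for the factors is a free $Q$-space with a null-homotopic equivariant self-map. It remains to use \S\ref{nn:selfmap}.
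\end{proof}

\end{document}
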